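\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\def\R{\mathbb{R}}
\def\Hy{\mathbb{H}}
\def\Vol{\operatorname{Vol}}
\def\Ric{\operatorname{Ric}}
\def\ent{\operatorname{ent}}
\def\eps{\varepsilon}
\def\qed{\hfill\ensuremath{\Box}\medskip}
\def\proof{\noindent{\bf Proof.} }

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}

\title{Convex time functions and the $C^0$-inextendibility of Lorentzian cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that the Lorentzian cone $-dt^2+t^2h$ over a complete Riemannian manifold $(\Sigma^n,h)$ has no extension with a continuous metric if the volume entropy of $\Sigma$ is less than $n-1$. The bound is sharp. Consequently, among the vacuum cones over closed manifolds of dimension $n\ge2$ and over their regular coverings, only the cone over hyperbolic space is $C^0$-extendible. In particular, the spatially compact Milne models are $C^0$-inextendible, although they are flat. The same method applies to null cones over closed Ricci-flat manifolds, and to all spatially closed expanding warped products of dimension at least three without particle horizons.
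\end{abstract}

\tableofcontents

\section{Introduction}

The strongest form of the cosmic censorship conjecture asks whether a maximal globally hyperbolic spacetime can be extended with a metric that is merely continuous. Curvature gives no direct obstruction to such an extension, and the question is hard even for explicit solutions. J.~Sbierski proved that the Schwarzschild spacetime is $C^0$-inextendible (\cite{S1}, \cite{S2}). G.~Galloway, E.~Ling and J.~Sbierski proved the same for all timelike complete globally hyperbolic spacetimes (\cite{GLS}). Big bang singularities behave in less uniform ways. Milne-like spacetimes with slices $\Hy^n$ (\cite{GL}) and asymptotically de Sitter spacetimes with slices $\R^n$ (\cite{GLQ}) do extend through the big bang. Inextendibility is known for expanding singularities (\cite{CK}), for the Kasner spacetime (\cite{Mi}), and for classes of FLRW spacetimes without particle horizons (\cite{S4}, \cite{Li}). For Lipschitz extensions there are holonomy obstructions (\cite{S3}).

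The closest of these works to ours is \cite{S4}. It treats scale factors without particle horizons over round spheres, and over hyperbolic space under a growth condition that excludes the scale factor $t$. Its proofs use the symmetries of these simply connected slices.

A basic family of vacuum cosmologies is left out by these results. The {\em Lorentzian cone}
\[ C(\Sigma)=\big((0,\infty)\times\Sigma,\; -dt^2+t^2h\big) \]
over a Riemannian manifold $(\Sigma^n,h)$ is Ricci-flat exactly when $\Ric_h=-(n-1)h$. For closed $\Sigma$ these are the self-similar solutions whose future stability was studied by L.~Andersson and V.~Moncrief (\cite{AM}). For closed hyperbolic $\Sigma$ one obtains the flat {\em Milne model}. The slices have no continuous symmetry, they shrink in all directions, and there are no particle horizons. In the Milne model, moreover, the universal covering extends analytically. To our knowledge it has been open whether these spacetimes are $C^0$-extendible. We give a complete answer.

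\begin{quote}
{\em Let $\Sigma$ be a regular covering, possibly trivial, of a closed manifold of dimension $n\ge 2$ with $\Ric\ge-(n-1)$. Then $C(\Sigma)$ has a $C^0$-extension if and only if $\Sigma$ is the hyperbolic space $\Hy^n$.}
\end{quote}

In section \ref{sec-criterion} we prove a general obstruction. In \S\ref{ssec-charts} we recall Sbierski's boundary charts. In \S\ref{ssec-geodesics} we study longest curves in such a chart, a tool that goes back to \cite{GLS} and \cite{S2}. In \S\ref{ssec-criterion} we consider a time function $T$ that is convex along timelike geodesics and tends to zero at the singularity. (For convex functions on spacetimes see \cite{GI}.) We show that, in a continuous extension, $T$ must vanish at the boundary at an almost linear rate. Hence $\{T<\eps\}$ has volume at least of order $\eps^{1+c}$ for every $c>0$, and a faster decay of the volume excludes all extensions (Theorem \ref{Th-criterion}). Volume has been used as an obstruction in a different way by P.~Le (\cite{Le}), through the asymptotics of a ratio of volume and distance.

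In section \ref{sec-cones} we apply this obstruction. In \S\ref{ssec-cylinders} we find convex time functions on Lorentzian cylinders. We deduce that an expanding warped product without particle horizons cannot be extended to the past if its slices are complete, of finite volume and of dimension at least two (Theorem \ref{Th-warped}). No rate is assumed for the scale factor. In \S\ref{ssec-cones} we prove the entropy criterion (Theorem \ref{Th-entropy}). The statement above (Theorem \ref{Th-rigidity}) then follows from theorems of F.~Ledrappier and X.~Wang and of A.~Sambusetti. In \S\ref{ssec-null} we treat the null cones $-2\,du\,dv+u^2g_F$ (Theorem \ref{Th-null}). Section \ref{sec-examples} contains applications and examples which show that the hypotheses are sharp.

\section{Continuous extensions and convex time functions}\label{sec-criterion}

\subsection{Definitions and boundary charts}\label{ssec-charts}

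A {\em spacetime} is a connected, time-oriented, smooth Lorentzian manifold $(M,g)$ of dimension $n+1$. Timelike and causal curves are piecewise smooth.

\medskip
\noindent{\bf Definition:} A {\em $C^0$-extension} of $(M,g)$ is a smooth isometric embedding of $M$ onto a proper open subset of a connected smooth $(n+1)$-manifold $\widetilde M$ with a continuous Lorentzian metric. We identify $M$ with its image. The {\em past boundary} $\partial^-M$ is the set of all $p\in\partial M$ for which there is a timelike curve $\gamma:[0,1]\to\widetilde M$ with $\gamma(1)=p$ such that $\gamma|_{[0,1)}$ lies in $M$ and is past directed. The {\em future boundary} $\partial^+M$ is defined dually. We say that $M$ {\em has no past boundary} if $\partial^-M=\emptyset$ in every $C^0$-extension.

\medskip
We use two known facts. The second is stated in \cite{S2} for the future boundary, and we reverse the time orientation.

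\begin{Proposition}\label{Prop-chart}
Consider a $C^0$-extension of a spacetime $(M,g)$.
\begin{enumerate}
\item {\rm(\cite{S1})} The set $\partial^+M\cup\partial^-M$ is not empty.
\item {\rm(\cite{S2}, see also \cite{GL})} Let $M$ be globally hyperbolic, $p\in\partial^-M$ and $\kappa>0$. Then there are coordinates $(s,y)$ centered at $p$ and ranging over a box $R=(-\eps_0,\eps_0)\times(-\eps_1,\eps_1)^n$, and a Lipschitz function $f:(-\eps_1,\eps_1)^n\to(-\eps_0,\eps_0)$ with $f(0)=0$, with the following properties.
\begin{enumerate}
\item Every tangent vector $w=(w_0,w')$ of $R$ satisfies
\begin{equation}\label{close}
\big|\,g(w,w)+w_0^2-|w'|^2\,\big|\le\kappa\,(w_0^2+|w'|^2).
\end{equation}
\item The set $O=\{s>f(y)\}$ lies in $M$, and $\partial_s$ is future directed on it.
\item The graph $\{s=f(y)\}$ lies in $\partial^-M$ and is achronal in $R$.
\end{enumerate}
\end{enumerate}
\end{Proposition}

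In \S\ref{ssec-geodesics} we fix such a chart with $\kappa\le10^{-4}$. By (\ref{close}), causal vectors satisfy $|w'|\le2|w_0|$. A causal curve $s\mapsto(s,y(s))$ has length element at most
\begin{equation}\label{element}
\sqrt{1+\kappa-(1-\kappa)|\dot y|^2}\;ds\;\le\;\Big(1+\kappa-\tfrac14|\dot y|^2\Big)\,ds .
\end{equation}
We call a straight segment in $R$ {\em steep} if its direction satisfies $w_0>0$ and $|w'|\le w_0/2$. Steep segments are timelike.

A steep segment that starts at a point $x\in O$ stays in $O$. Otherwise it would meet the graph of $f$. Together with the vertical segment from the graph up to $x$, it would then give a timelike curve between two points of the graph.

\subsection{Longest curves near the boundary}\label{ssec-geodesics}

Choose $h_0>0$ so small that $R'=[-h_0,h_0]\times\{|y|\le5h_0\}$ lies in $R$. Then choose $0<r\le\kappa h_0$ such that $|f|\le\kappa h_0$ on $B=\{|y|\le r\}$. Put
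\[ W=\{(s,y)\mid y\in B,\ f(y)<s\le h_0\}\subset O . \]

\begin{Lemma}\label{Lem-longest}
Let $x_1=(s_1,y_1)$ and $x_2=(s_2,y_2)$ be points of $W$ with $h:=s_2-s_1>0$ and $|y_2-y_1|\le2\kappa h$. Then there is a timelike geodesic $\gamma$ of $M$ from $x_1$ to $x_2$ that lies in $O$ and has the following properties.
\begin{enumerate}
\item Its length $\ell$ satisfies $(1-\kappa)h\le\ell\le(1+\kappa)h$.
\item Along $\gamma$ we have $|y-y_1|\le3\sqrt\kappa\,h$.
\item A subarc on which $s$ increases by $h'$ has length between $h'-2\kappa h$ and $(1+\kappa)h'$.
\end{enumerate}
\end{Lemma}

\proof The segment from $x_1$ to $x_2$ is steep, so it lies in $O$. By (\ref{close}) its length is at least $h\sqrt{1-\kappa-4\kappa^2(1+\kappa)}\ge(1-\kappa)h$.

Every causal curve in $O$ from $x_1$ to $x_2$ stays in $R'$, because $|\dot y|\le2$. It therefore lies in
\[ K=J^+(x_1)\cap J^-(x_2)\cap R'\cap\{s\ge f(y)\}, \]
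where $J^\pm$ refer to $M$. Since $M$ is globally hyperbolic, $K$ is compact. It does not meet the graph of $f$, which is disjoint from $M$. So $K$ is a compact subset of the smooth, strongly causal spacetime $O$. By \cite[Lemma 14.14]{ON}, applied in $O$, there is a longest causal curve $\gamma$ in $O$ from $x_1$ to $x_2$. It has positive length, so it is a timelike geodesic up to parametrization.

From (\ref{element}) we obtain
\[ (1-\kappa)h\le\ell\le(1+\kappa)h-\frac14\int_{s_1}^{s_2}|\dot y|^2\,ds . \]
This proves the first statement and gives $\int|\dot y|^2ds\le8\kappa h$. The second statement follows by the Cauchy--Schwarz inequality. The upper bound in the third statement is (\ref{element}). The lower bound follows by applying the upper bound to the rest of $\gamma$. \qed

\noindent{\bf Definition:} Let $q\in M$ and let $\mathcal K\subset T_qM$ be a compact set of past directed timelike vectors. The {\em shadow} of $\mathcal K$ is the set
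\[ E=\{\exp_q(v)\mid v\in\mathcal K,\ \exp_q(v)\mbox{ is defined}\}\subset J^-(q). \]

\begin{Lemma}\label{Lem-shadow}
The set $W_0=W\cap\{s\le h_0/4\}$ is contained in a shadow.
\end{Lemma}

\proof Put $q=(h_0,0)$. The compact set $N=[h_0/2,h_0]\times\{|y|\le h_0/8\}$ lies in $O$, since each of its points is reached from $(h_0/4,0)$ by a steep segment.

Let $x\in W_0$. Lemma \ref{Lem-longest} applies to $x$ and $q$, with $\frac34h_0\le h\le(1+\kappa)h_0$. Thus $x=\exp_q(v_x)$ for a past directed timelike vector $v_x$ whose Lorentzian length lies in $[h_0/2,2h_0]$. The part of this geodesic with $s\ge h_0/2$ lies in $N$ and has length at least $h_0/4$. Hence
\begin{equation}\label{inN}
\exp_q(\lambda v_x)\in N\qquad\mbox{for } 0\le\lambda\le 1/8 .
\end{equation}

We claim that the vectors $v_x$ are bounded in a Euclidean norm $\|\cdot\|$ on $T_qM$. Otherwise there is a sequence $v_j$ of them with $\|v_j\|\to\infty$ and $v_j/\|v_j\|\to w$. The vector $w$ is null, since $g(v_j,v_j)$ is bounded. By (\ref{inN}) and the continuous dependence of geodesics on their initial data, the maximal null geodesic $\lambda\mapsto\exp_q(\lambda w)$, $\lambda\ge0$, stays in $N$. This is impossible, because a strongly causal spacetime imprisons no inextendible causal curve in a compact set.

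So the closure $\mathcal K$ of $\{v_x\mid x\in W_0\}$ is compact. Its elements are past directed and timelike, of length at least $h_0/2$. Its shadow contains $W_0$. \qed

If $M$ is past timelike geodesically complete, every shadow is compact, whereas $W_0$ accumulates at $\partial M$. We thus recover a result of \cite{GLS}, which we need below.

\begin{Corollary}\label{Cor-complete}
A globally hyperbolic spacetime that is past (respectively future) timelike geodesically complete has no past (respectively future) boundary. \qed
\end{Corollary}

\subsection{The volume criterion}\label{ssec-criterion}

\noindent{\bf Definition:} A continuous function $T:M\to(0,\infty)$ is a {\em convex time function} if it satisfies the following conditions.
\begin{enumerate}
\item[(T1)] $T$ is non-decreasing along future directed timelike curves.
\item[(T2)] $T$ is convex along every affinely parametrized timelike geodesic.
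\item[(T3)] For every shadow $E$ and every $\eps>0$, the set $E\cap\{T\ge\eps\}$ is relatively compact in $M$.
\end{enumerate}

\begin{Theorem}\label{Th-criterion}
Let $(M,g)$ be a globally hyperbolic spacetime with a convex time function $T$. Suppose that there is a number $c>0$ such that every shadow $E$ satisfies
\begin{equation}\label{volume}
\liminf_{\eps\to0}\ \eps^{-1-c}\,\Vol\big(E\cap\{T<\eps\}\big)<\infty .
\end{equation}
Then $M$ has no past boundary.
\end{Theorem}

\proof Choose $\kappa\le10^{-4}$ so small that
\[ \theta:=\tfrac12-7\sqrt\kappa\qquad\mbox{satisfies}\qquad\beta:=\log_2(1/\theta)<1+c . \]
Suppose that some extension has a past boundary point. Take a chart for this $\kappa$ as in Proposition \ref{Prop-chart}, and a shadow $E\supset W_0$ as in Lemma \ref{Lem-shadow}. For $y\in B$ and $0<h\le h_0/8$, the point $(f(y)+h,y)$ lies in $W_0$. We put
\[ \varphi_y(h)=T(f(y)+h,y). \]
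By (T1), $\varphi_y$ is non-decreasing. As $h\to0$, the point $(f(y)+h,y)$ stays in $E$ and leaves every compact subset of $M$. So (T3) gives $\varphi_y(h)\to0$.

We claim that
\begin{equation}\label{halving}
\varphi_y(\theta h)\le\tfrac12\,\varphi_y(h).
\end{equation}
Let $0<\sigma<h$. Apply Lemma \ref{Lem-longest} to $x_1=(f(y)+\sigma,y)$ and $x_2=(f(y)+h,y)$, and let $z=(s_z,y_z)$ be the midpoint of the geodesic with respect to proper time. The first half of the geodesic has length at least $\frac12(1-\kappa)(h-\sigma)$. Therefore
\[ s_z-f(y)-\sigma\ge\big(\tfrac12-\kappa\big)(h-\sigma),\qquad|y_z-y|\le3\sqrt\kappa\,(h-\sigma). \]
Since $7\sqrt\kappa-\kappa\ge6\sqrt\kappa$, the segment from $\big(f(y)+\sigma+\theta(h-\sigma),\,y\big)$ to $z$ is steep. Now (T1) and (T2) give
\[ \varphi_y\big(\sigma+\theta(h-\sigma)\big)\le T(z)\le\tfrac12\big(\varphi_y(\sigma)+\varphi_y(h)\big). \]
Letting $\sigma\to0$ proves (\ref{halving}).

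The points $(f(y)+h_0/8,y)$, $y\in B$, form a compact subset of $M$. Let $C$ be the maximum of $T$ on it. Iterating (\ref{halving}) we find
\[ \varphi_y(h)\le C\,2^{-k}\qquad\mbox{for all } y\in B,\quad 0<h\le\theta^kh_0/8,\quad k=0,1,2,\dots \]
Given $0<\eps\le C$, let $k$ be the least integer with $C\,2^{-k}<\eps$. Then $2^{-k}\ge\eps/(2C)$, and so $\theta^k=2^{-k\beta}\ge(\eps/2C)^\beta$. The set $E\cap\{T<\eps\}$ thus contains the layer
\[ \big\{(f(y)+h,y)\ \big|\ y\in B,\ 0<h\le(\eps/2C)^\beta h_0/8\big\}. \]
The volume density of $g$ in the chart is bounded below on $R'$. Hence
\[ \Vol\big(E\cap\{T<\eps\}\big)\ge C'\eps^\beta \]
with a constant $C'>0$ independent of $\eps$. As $\beta<1+c$, this contradicts (\ref{volume}). \qed

\section{Lorentzian cylinders and cones}\label{sec-cones}

\subsection{Convex time functions on cylinders}\label{ssec-cylinders}

\noindent{\bf Definition:} A {\em Lorentzian cylinder} is a manifold $M=(t_-,t_+)\times\Sigma$, where $\Sigma$ is connected and $-\infty\le t_-<t_+\le\infty$, with a metric $g=-dt^2+g_t$. Here $g_t$ is a smooth family of Riemannian metrics on $\Sigma$, and $\partial_t$ is future directed.

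\medskip
We always assume that the slices $\{t\}\times\Sigma$ are Cauchy hypersurfaces. This is automatic if $\Sigma$ is closed, or if $g_t=a(t)^2h$ with $h$ complete. Indeed, in both cases a causal curve on which $t$ stays in a compact interval has endpoints.

Along a past inextendible timelike curve $t$ tends to $t_-$. So for any $t_0\in(t_-,t_+)$, a past boundary point of $M$ is also one of $(t_-,t_0)\times\Sigma$. To exclude past boundary points it is therefore enough to impose conditions near $t_-$.

\begin{Proposition}\label{Prop-cylinder}
Let $M$ be a Lorentzian cylinder. Let $a(t)>0$ be a smooth function that is integrable near $t_-$ and satisfies
\[ \dot a\ge0,\qquad\dot g_t\le2\,\frac{\dot a}{a}\,g_t . \]
Then $T=\int_{t_-}^ta(\tau)\,d\tau$ is a convex time function on $M$.
\end{Proposition}

\proof Condition (T1) is clear. For $q\in M$ and $t_1>t_-$, the set $J^-(q)\cap\{t\ge t_1\}$ is compact, because $\{t=t_1\}$ is a Cauchy hypersurface. This gives (T3).

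A unit speed timelike geodesic $(t,x)$ satisfies $t''=-\frac12\dot g_t(x',x')$ and $g_t(x',x')=t'^2-1$. Therefore
\[ T''=\dot a\,t'^2+a\,t''\ge\dot a\,t'^2-\dot a\,(t'^2-1)=\dot a\ge0 . \]
This proves (T2). \qed

A warped product $-dt^2+a(t)^2h$ has {\em no particle horizons} if the integral of $1/a$ diverges at $t_-$.

\begin{Theorem}\label{Th-warped}
Let $(\Sigma,h)$ be a complete Riemannian manifold of finite volume and dimension $n\ge2$. Suppose that the cylinder with metric $-dt^2+a(t)^2h$ has no particle horizons and that $\dot a\ge0$ near $t_-$. Then it has no past boundary.
\end{Theorem}

\proof We restrict to an interval $(t_-,t_0)$ on which $\dot a\ge0$. Along a unit speed timelike geodesic the quantity $L=a^2|x'|_h$ is constant, and the element of proper time is $a\,(a^2+L^2)^{-1/2}\,|dt|$. If $a$ is not integrable near $t_-$, it follows that $M$ is past timelike geodesically complete, since $a\le a(t_0)$. Then Corollary \ref{Cor-complete} applies.

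Now let $a$ be integrable, and let $T$ be the convex time function of Proposition \ref{Prop-cylinder}. We regard $a$ as a function of $T$. By assumption,
\[ \int_0\frac{dT}{a^2}=\int_{t_-}\frac{dt}{a}=\infty . \]
Since $T^{-2/3}$ is integrable at $0$, there is a sequence $\eps_j\to0$ with $a\le\eps_j^{1/3}$ at $T=\eps_j$. As $a$ is non-decreasing,
\[ \Vol\{T<\eps_j\}=\Vol(\Sigma,h)\int_0^{\eps_j}a^{n-1}\,dT\le\Vol(\Sigma,h)\,\eps_j^{\,1+(n-1)/3}. \]
So Theorem \ref{Th-criterion} applies with $c=(n-1)/3$. \qed

The warped product structure is not essential. The next corollary covers every closed cylinder with $t\dot g_t-2g_t\to0$ uniformly with respect to $g_t$, that is, every asymptotically conical big bang.

\begin{Corollary}\label{Cor-conical}
Let $\Sigma$ be closed and of dimension $n\ge2$. Let $M=(0,t_+)\times\Sigma$ be a Lorentzian cylinder with $\frac32g_t\le t\dot g_t\le\frac52g_t$ for small $t$. Then $M$ has no past boundary.
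\end{Corollary}

\proof The upper bound allows us to use Proposition \ref{Prop-cylinder} with $a=t^{5/4}$, so that $T=\frac49t^{9/4}$. The lower bound gives $\Vol(\Sigma,g_t)\le Ct^{3n/4}\le Ct^{3/2}$ for small $t$. Hence $\Vol\{T<\eps\}\le C'\eps^{10/9}$, and Theorem \ref{Th-criterion} applies. \qed

\subsection{Cones and volume entropy}\label{ssec-cones}

The {\em volume entropy} of a complete connected Riemannian manifold $\Sigma$ is
\[ \ent(\Sigma)=\limsup_{r\to\infty}\frac1r\log\Vol B(x,r). \]
It does not depend on $x$. The balls are taken in $\Sigma$ itself and not in its universal covering, so $\ent(\Sigma)=0$ if $\Sigma$ has finite volume.

\begin{Theorem}\label{Th-entropy}
Let $(\Sigma,h)$ be a complete connected Riemannian manifold of dimension $n$ with $\ent(\Sigma)<n-1$. Then the cone $C(\Sigma)$ has no $C^0$-extension. In particular, this holds for every closed $\Sigma$ of dimension $n\ge2$.
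\end{Theorem}

\proof Along a unit speed timelike geodesic we have $(t^2)''=2$. So $t$ stays bounded on a future directed geodesic segment of finite length. Such a segment lies in a compact set of the form $J^+(p)\cap\{t\le t_1\}$, and it can be continued. Thus $C(\Sigma)$ is future timelike geodesically complete. By Corollary \ref{Cor-complete} it has no future boundary.

By Proposition \ref{Prop-cylinder} with $a=t$, the function $T=t^2/2$ is a convex time function. Fix $\eta$ with $\ent(\Sigma)<\eta<n-1$. Let $q=(t_0,x_0)$. There is a constant $C$ with $\Vol B(x_0,r)\le Ce^{\eta r}$ for all $r\ge0$. The set $J^-(q)$ meets the slice at time $t\le t_0$ in the closed $h$-ball of radius $\log(t_0/t)$ about $x_0$. For $t_1\le t_0$ we therefore have
\[ \Vol\big(J^-(q)\cap\{t<t_1\}\big)\le C\int_0^{t_1}t^n\Big(\frac{t_0}{t}\Big)^{\eta}dt=C'\,t_1^{\,n+1-\eta}. \]
Every shadow at $q$ lies in $J^-(q)$. So (\ref{volume}) holds with $c=(n-1-\eta)/2>0$, and by Theorem \ref{Th-criterion} there is no past boundary. The first part of Proposition \ref{Prop-chart} now shows that there is no extension. \qed

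The Ricci tensor of $C(\Sigma)$ vanishes on $\partial_t$ and equals $\Ric_h+(n-1)h$ on $T\Sigma$. Thus $C(\Sigma)$ satisfies the timelike convergence condition exactly when $\Ric_h\ge-(n-1)h$. Under this condition the threshold of Theorem \ref{Th-entropy} is the largest possible value of the entropy, and the equality case is understood.

\begin{Proposition}\label{Prop-entropy}
Let $\Sigma_0$ be a closed Riemannian $n$-manifold with universal covering $\widetilde\Sigma_0$.
\begin{enumerate}
\item {\rm(\cite{LW})} If $\Ric\ge-(n-1)$, then $\ent(\widetilde\Sigma_0)\le n-1$. Equality holds if and only if $\Sigma_0$ has constant curvature $-1$.
\item {\rm(\cite{Sa})} If $\Sigma_0$ has negative sectional curvature, then every regular covering $\Sigma$ of $\Sigma_0$ other than the universal one satisfies $\ent(\Sigma)<\ent(\widetilde\Sigma_0)$.
\end{enumerate}
\end{Proposition}

\begin{Theorem}\label{Th-rigidity}
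Let $\Sigma_0$ be a closed Riemannian manifold of dimension $n\ge2$ with $\Ric\ge-(n-1)$, and let $\Sigma$ be a connected regular Riemannian covering of $\Sigma_0$. Then $C(\Sigma)$ has a $C^0$-extension if and only if $\Sigma$ is isometric to $\Hy^n$.
\end{Theorem}

\proof The cone $C(\Hy^n)$ is the interior of the future light cone in Minkowski space, so it is extendible.

Conversely, let $C(\Sigma)$ be extendible. Balls in $\Sigma$ are images of balls in $\widetilde\Sigma_0$. With Theorem \ref{Th-entropy} and Proposition \ref{Prop-entropy} this gives
\[ n-1\le\ent(\Sigma)\le\ent(\widetilde\Sigma_0)\le n-1 . \]
By the first part of Proposition \ref{Prop-entropy}, $\Sigma_0$ is hyperbolic. By the second part, $\Sigma$ is its universal covering. \qed

If $\Sigma_0$ is not hyperbolic, the proof does not use that the covering is regular. In that case the cones over all coverings of $\Sigma_0$ are $C^0$-inextendible.

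\subsection{Null cones}\label{ssec-null}

The {\em null cone} over a complete connected Riemannian manifold $(F^k,g_F)$ is
\[ N(F)=\big((0,\infty)\times\R\times F,\;-2\,du\,dv+u^2g_F\big), \]
with $\partial_u+\partial_v$ future directed. It is Ricci-flat if $F$ is Ricci-flat.

\begin{Theorem}\label{Th-null}
Suppose that for some $d<k-1$ we have $\Vol B(x,r)\le Cr^d$ for a point $x\in F$ and all $r\ge1$. Then $N(F)$ has no $C^0$-extension. In particular, this holds if $F$ is closed and $k\ge2$, or if $F$ covers a closed non-flat manifold with $\Ric\ge0$.
\end{Theorem}

\proof Along a future directed causal curve $(u,v,x)$ we have $u'\ge0$, $v'\ge0$ and $u\,|x'|\le u'+v'$. So $v+\log u$ is strictly increasing. If it stays bounded in one direction of the curve, then $\log u$, $v$ and $x$ converge, and the curve has an endpoint. Hence the level sets of $v+\log u$ are Cauchy hypersurfaces, and $N(F)$ is globally hyperbolic.

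Along a timelike geodesic the quantities
\[ P=|u'|>0,\qquad L=u^2|x'|,\qquad m=-g(\gamma',\gamma') \]
are constant, and
\begin{equation}\label{nullgeo}
|x'|=\frac{L}{u^2},\qquad|v'|=\frac1{2P}\Big(m+\frac{L^2}{u^2}\Big).
\end{equation}
Since $u$ increases to the future, $N(F)$ is future timelike geodesically complete. By Corollary \ref{Cor-complete} it has no future boundary.

The function $T=u$ satisfies (T1), and it satisfies (T2) because it is affine along geodesics. Let $E$ be the shadow of a compact set $\mathcal K$ at $q=(u_0,v_0,x_0)$. On $\mathcal K$ the numbers $L$, $m$ and $1/P$ are bounded. Integrating (\ref{nullgeo}) we find a constant $C_1\ge u_0$ with
\[ E\subset\big\{u\le u_0,\ \ |v-v_0|\le C_1/u,\ \ \operatorname{dist}_F(x,x_0)\le C_1/u\big\}. \]
This proves (T3). The volume element is $u^k\,du\,dv\,d\mathrm{vol}_F$, so
\[ \Vol\big(E\cap\{u<\eps\}\big)\le C_2\int_0^\eps u^{k-1-d}\,du=C_3\,\eps^{k-d}. \]
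Theorem \ref{Th-criterion} applies with $c=k-1-d$. There is thus no past boundary, and hence no extension.

If $F$ is closed, we can take $d=0$. By \cite{CG}, the universal covering of a closed manifold with $\Ric\ge0$ is a product $\R^j\times F_0$ with $F_0$ compact. If the manifold is not flat, then $\dim F_0\ge2$, and we can take $d=j\le k-2$ for all its coverings. \qed

\section{Examples}\label{sec-examples}

\noindent{\bf Example 1. Milne and Misner spacetimes.}\\
If $\Sigma$ is a complete hyperbolic manifold of finite volume and dimension $n\ge2$, then $C(\Sigma)$ is flat and past incomplete. By Theorem \ref{Th-entropy} it is $C^0$-inextendible. For $n=1$ the cone over a circle is the globally hyperbolic part of Misner space, which extends analytically. So the assumption $n\ge2$ cannot be dropped in Theorems \ref{Th-warped}, \ref{Th-entropy} and \ref{Th-rigidity}. In Misner space $\Vol\{T<\eps\}$ is proportional to $\eps$, so Theorem \ref{Th-criterion} is false for $c=0$.

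\medskip
\noindent{\bf Example 2. Einstein cones.}\\
Let $\Sigma_0$ be a closed K\"ahler manifold of complex dimension $m\ge2$ with ample canonical bundle, carrying its K\"ahler--Einstein metric with $\Ric=-(2m-1)$. The cones over $\Sigma_0$ and over all its coverings are $C^0$-inextendible vacuum spacetimes. For complex hyperbolic space this can be checked without Proposition \ref{Prop-entropy}, since its entropy in this normalization is
\[ 2m\sqrt{\frac{2m-1}{2m+2}}<2m-1 . \]

\medskip
\noindent{\bf Example 3. Vacuum cones at the threshold.}\\
Let $F$ be a closed Ricci-flat manifold of dimension $n-1\ge2$, and let $\Sigma=\R\times F$ with $h=dr^2+e^{2r}g_F$. Then $\Ric_h=-(n-1)h$ and $\ent(\Sigma)=n-1$. The substitution $u=te^r$, $v=\frac12te^{-r}$ identifies $C(\Sigma)$ with the part $\{v>0\}$ of $N(F)$. So this vacuum cone extends smoothly, and it is not flat unless $F$ is. The strict inequality in Theorem \ref{Th-entropy} is therefore needed even for non-flat cones, and the compact quotient cannot be omitted from Theorem \ref{Th-rigidity}. By Theorem \ref{Th-null}, the extension $N(F)$ admits no further continuous extension.

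\medskip
\noindent{\bf Example 4. Inflation with closed slices.}\\
The metric $-dt^2+e^{2t}\,dx^2$ on $\R\times\R^n$ describes half of de Sitter space and extends analytically to the past. Replace $\R^n$ by a flat torus of dimension $n\ge2$. The resulting spacetime is still past incomplete (cf.\ \cite{BGV}), but by Theorem \ref{Th-warped} it has no past boundary. The same holds for every expanding scale factor without particle horizons and every closed slice. In particular, the continuous extensions through the big bang found in \cite{GL} and \cite{GLQ} have no counterpart for expanding, spatially closed models of dimension at least three.

\medskip
\noindent{\bf Example 5. Products with an internal space.}\\
Let $\Sigma$ be closed of dimension $n\ge2$ and let $F$ be any closed Riemannian manifold, for instance a Calabi--Yau manifold. The product $C(\Sigma)\times F$ is a future timelike complete Lorentzian cylinder with $g_t=t^2h+g_F$. Proposition \ref{Prop-cylinder} applies with $a=t$, and $\Vol\{T<\eps\}$ is proportional to $\eps^{(n+1)/2}$. Hence $C(\Sigma)\times F$ is $C^0$-inextendible.

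\begin{thebibliography}{99}

\bibitem{AM}
L.~Andersson, V.~Moncrief: Einstein spaces as attractors for the Einstein flow. J. Differential Geom. 89 (2011), 1--47.

\bibitem{BGV}
A.~Borde, A.~H.~Guth, A.~Vilenkin: Inflationary spacetimes are incomplete in past directions. Phys. Rev. Lett. 90 (2003), 151301.

\bibitem{CG}
J.~Cheeger, D.~Gromoll: The splitting theorem for manifolds of nonnegative Ricci curvature. J. Differential Geom. 6 (1971), 119--128.

\bibitem{CK}
P.~T.~Chru\'sciel, P.~Klinger: The annoying null boundaries. J. Phys. Conf. Ser. 968 (2018), 012003.

\bibitem{GL}
G.~J.~Galloway, E.~Ling: Some remarks on the $C^0$-(in)extendibility of spacetimes. Ann. Henri Poincar\'e 18 (2017), 3427--3447.

\bibitem{GLS}
G.~J.~Galloway, E.~Ling, J.~Sbierski: Timelike completeness as an obstruction to $C^0$-extensions. Comm. Math. Phys. 359 (2018), 937--949.

\bibitem{GLQ}
G.~Geshnizjani, E.~Ling, J.~Quintin: On the initial singularity and extendibility of flat quasi-de Sitter spacetimes. J. High Energy Phys. 10 (2023), 182.

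\bibitem{GI}
G.~W.~Gibbons, A.~Ishibashi: Convex functions and spacetime geometry. Classical Quantum Gravity 18 (2001), 4607--4627.

\bibitem{Le}
P.~Le: Volume-distance-ratio asymptote and spacetime inextendibility. Preprint, 2025.

\bibitem{LW}
F.~Ledrappier, X.~Wang: An integral formula for the volume entropy with applications to rigidity. J. Differential Geom. 85 (2010), 461--477.

\bibitem{Li}
E.~Ling: The $C^0$-inextendibility of some spatially flat FLRW spacetimes. Preprint, 2024.

\bibitem{Mi}
B.~Miethke: $C^0$-inextendibility of the Kasner spacetime. Preprint, 2024.

\bibitem{ON}
B.~O'Neill: Semi-Riemannian Geometry. Academic Press, 1983.

\bibitem{Sa}
A.~Sambusetti: Asymptotic properties of coverings in negative curvature. Geom. Topol. 12 (2008), 617--637.

\bibitem{S1}
J.~Sbierski: The $C^0$-inextendibility of the Schwarzschild spacetime and the spacelike diameter in Lorentzian geometry. J. Differential Geom. 108 (2018), 319--378.

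\bibitem{S2}
J.~Sbierski: On the proof of the $C^0$-inextendibility of the Schwarzschild spacetime. J. Phys. Conf. Ser. 968 (2018), 012012.

\bibitem{S3}
J.~Sbierski: On holonomy singularities in general relativity and the $C^{0,1}_{\rm loc}$-inextendibility of space-times. Duke Math. J. 171 (2022), 2881--2942.

\bibitem{S4}
J.~Sbierski: The $C^0$-inextendibility of a class of FLRW spacetimes. Preprint, 2023.

\end{thebibliography}
\end{document}
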